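\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\lra}{\longrightarrow}
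\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title[Uniformization by interchanging two primes]{Rigid analytic uniformization of Jacobians of Shimura curves by interchanging two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo, Rotger and Vigni uniformized the $p$-new quotient of the Jacobian of a Shimura curve over $\Q$, at a prime $p$ dividing the level exactly once, by the periods of a measure-valued cocycle on Ihara's group. We show that their theorem follows from the classical theorem of \v{C}erednik and Drinfeld, applied to the given curve at a prime dividing the discriminant and to a second curve at $p$. The two applications are linked by an argument with covering spaces. No $p$-adic family or infinitesimal deformation is needed. In particular, we obtain a short proof of M.~Greenberg's period conjecture for Shimura curves over $\Q$.
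\end{abstract}

\maketitle

\section{Introduction}

Darmon's construction of Stark--Heegner points \cite{Dar} produces points on the quotient of a $p$-adic torus by a group of periods, which is defined through the cohomology of a $p$-arithmetic group. To obtain points on an abelian variety one has to identify this quotient. For modular Jacobians this was done by Dasgupta \cite{Das}, by the method of R.~Greenberg and Stevens \cite{GS}. M.~Greenberg \cite{Gr} extended Darmon's construction to Shimura curves, and conjectured that his periods are commensurable with the Tate period. Over $\Q$ the conjecture was proved by Dasgupta and Greenberg \cite{DG} and by Longo, Rotger and Vigni \cite{LRV}. The latter authors deduce it from a uniformization of the whole $p$-new quotient of the Jacobian.

These proofs compare two $\cL$-invariants by showing that each is given by the derivative of $U_p$ along a Hida family. Gehrmann and Rosso \cite{GR} later found a representation-theoretic proof of the automorphic half of this comparison. Spie{\ss} \cite{Sp} dispenses with the family: he constructs an infinitesimal deformation of the Galois representation directly, describes its ordinary filtration at $p$, and concludes as in \cite{GS}. An approach of Gehrmann \cite{Ge} through $p$-adic $L$-functions uses no deformation, but it requires a non-vanishing hypothesis and leaves a sign undetermined.

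The purpose of this article is to prove the theorem of \cite{LRV} without deformations, Galois cohomology or $L$-functions. We exploit the fact that a compact Shimura curve is already a Mumford curve at the primes dividing its discriminant.

Let us fix notation. Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D>1$, let $M\geq1$ be prime to $D$, and let $p\nmid DM$ be a prime. Choose Eichler orders $R(pM)\subset R(M)$ of levels $pM$ and $M$. Identify $R(M)\otimes\Z_p$ with $\mathrm M_2(\Z_p)$ so that $R(pM)$ is upper triangular modulo $p$. Ihara's group is the group of norm one units
\[ \Gamma:=R(M)[1/p]^\times_1\subset G:=\SL_2(\Q_p). \]
Let $I\subset\SL_2(\Z_p)$ be the subgroup of matrices that are upper triangular modulo $p$, and put $\Gamma_I:=\Gamma\cap I$. The Shimura curve $X:=X_0^D(pM)$ over $\Q$ has complex points $\Gamma_I\backslash\cH$, where $\cH$ is the upper half-plane. Let
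\[ A:=J_0^D(pM)^{\text{$p$-new}} \]
be the quotient of its Jacobian by the image of $J_0^D(M)^2$ under the pull-back $\pi^*$ by the two degeneracy maps. Set
\[ H:=H_1(A(\C),\Z),\qquad T:=\Gm\otimes H. \]
Thus $H$ is the maximal torsion-free quotient of $H_1(X(\C),\Z)/\mathrm{Im}(\pi^*)$, and there is a natural surjection $\pr:\Gamma_I\to H$. The Hecke operators at all primes generate a commutative ring $\T\subset\End_\Q(A)$. The group $H$ also carries an involution $W_\infty$ commuting with $\T$.

Integration against a class $\bmu\in H^1\bigl(\Gamma,\cM_0(H)\bigr)$, with values in measures on $\PP^1(\Q_p)$, defines a homomorphism $\Phi:H_2(\Gamma,\Z)\to T(\C_p)$. The definitions are recalled in Sections \ref{sec-meas} and \ref{sec-periods}. Let $L$ be the image of $\Phi$, and let $K_p$ be the unramified quadratic extension of $\Q_p$. We prove the following result, which is \cite[Theorem 1.1]{LRV}.

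\begin{theorem}\label{main}
The group $L$ is a lattice of rank $2\dim A$ in $T(\Q_p)$, stable under $\T$ and $W_\infty$. There is a $\T$-equivariant isogeny
\[ T/L\lra A^{\rm an}\times A^{\rm an} \]
over $K_p$, under which $W_\infty$ corresponds to $(1,-1)$.
\end{theorem}

Here is the idea of the proof. Fix once and for all a prime $\ell\mid D$. The definite quaternion algebra of discriminant $D/\ell$ contains a $\{p,\ell\}$-arithmetic group $\Delta$, acting on a product of two trees. The stabilizer of an edge at $p$ uniformizes $X$ over $\C_\ell$. The stabilizer of an edge at $\ell$ uniformizes
\[ X':=X_0^{pD/\ell}(\ell M) \]
over $K_p$. Every simple factor of $A$ occurs in the Jacobian $J'$ of $X'$, whose $p$-adic periods are given by the formula of Manin and Drinfeld. A linear relation between the logarithms and the valuations of these periods yields a $1$-cocycle on $\Delta$ with values in a profinite $G$-module. Such a cocycle defines a $G$-equivariant covering of the tower of Shimura curves of $p$-power level above $X$. This covering is algebraic, so we may view it over $\C$, where its monodromy is a $1$-cocycle on $\Gamma$. The existence of the latter cocycle forces the same linear relation on $L$.

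The passage from $\Delta$ to $\Gamma$ (Theorem \ref{transfer}) and its use for comparing periods are, as far as we know, new. The other ideas have earlier sources. Interchanging two primes of bad reduction goes back to Ribet \cite{Ri2}, and Newton \cite{Ne} used bad reduction away from $p$ to obtain a Jacquet--Langlands correspondence for completed cohomology. The computation of periods for definite algebras is due to Teitelbaum \cite{Te} and Bertolini and Darmon \cite{BD}. Our coefficient module is a concrete form of the dual of Breuil's extension of the Steinberg representation \cite{Br}, whose relation with divisors is explained in \cite{BG}. Finally, Sections \ref{sec-meas} and \ref{sec-periods} and the reduction in \S\ref{sec-main} reprove preliminary results of \cite{Das}, \cite{Gr} and \cite{LRV}.

No result of \cite{LRV} is assumed. Besides standard facts on toric reduction, we quote the Jacquet--Langlands correspondence, Faltings's isogeny and semisimplicity theorems, and the theorems of \v{C}erednik--Drinfeld and Manin--Drinfeld. The hypothesis $D>1$, which is also made in \cite{LRV}, is essential to the method, so we do not recover Dasgupta's theorem for modular curves. Greenberg's conjecture is deduced in \S\ref{sec-greenberg}.

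\bigskip

\noindent\emph{Notation and conventions.} A prime $q$ is \emph{good} if $q\nmid pDM$. We fix a good prime $r$ and put $t_r:=T_r-r-1$. We normalize $\log_p$ by $\log_p(p)=0$. We fix a finite extension $E$ of $K_p$, with ring of integers $\cO$, which splits the Hecke fields of all weight two newforms on $\Gamma_0(n)$ for $n\mid pDM$.

The group of functions from a set $S$ to an abelian group $P$ is $\cF(S,P)$. For a prime $v$ we write $\cH_v=\C_v-\Q_v$ for Drinfeld's half-plane. We write $\cV_v$ and $\cE_v$ for the sets of vertices and edges of the Bruhat--Tits tree of $\SL_2(\Q_v)$, each edge being oriented from its even to its odd vertex. The standard edge is $e_v$, so that $I$ is the stabilizer of $e_p$ in $G$. We use strong approximation freely. In particular, $\Gamma$ is dense in $G$.

\section{Hecke operators and $\cL$-invariants}

\subsection{Hecke operators}\label{sec-hecke}

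We use the usual action of double cosets on group homology and cohomology \cite[\S1.1]{AS}. It commutes with equivariant maps of coefficients and with connecting homomorphisms, and the actions on homology and cohomology are adjoint under the cap product.

The operators $T_q$ (for any prime $q\neq p$), $W_\infty$ and $W_p$ are defined for $\Gamma$ and for $\Gamma_I$ by the same coset representatives. These lie in $R(pM)$ and have reduced norm $q$, $-1$ and $p$ respectively. All these operators commute with $t_r$. The representatives of norm prime to $p$ fix the two vertices of $e_p$ and preserve $\Z_p\subset\PP^1(\Q_p)$, while the one of norm $p$ exchanges $\Z_p$ with its complement. On $H$ one has $U_p=-W_p$, so $\T$ is generated by $W_p$ and the $T_q$ with $q\ne p$.

\subsection{Jacquet--Langlands correspondence}\label{sec-JL}

The Jacquet--Langlands correspondence, the Eichler--Shimura relation and the isogeny theorem (\cite{JL}, \cite{Ri1}, \cite{Fa}) give an isogeny over $\Q$
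\[ J_0^d(n)\sim\prod_{m\mid n}\ \prod_f A_f^{\sigma_0(n/m)}, \]
commuting with $T_q$ for $q\nmid dn$. Here $f$ runs over the Galois orbits of weight two newforms on $\Gamma_0(dm)$, the abelian variety attached to $f$ is $A_f$, and $\sigma_0$ counts divisors. The factors of $A$ are the $A_f$ of level $pDm$ with $m\mid M$. Hence each of them is also a factor of $J'$.

The operators $T_q$ for good $q$ act semisimply on the homology of $X$ and $X'$. The words \emph{eigensystem} and \emph{eigenvector} will refer to these operators only. Call an eigensystem $\lambda$ \emph{new} if it occurs in $E\otimes H$. If $\T^0\subset\T$ is the subring generated by the good $T_q$, then $E\otimes\T^0=\prod_{\lambda\text{ new}}E$. By strong multiplicity one, a new eigensystem differs from that of any newform of level dividing $DM$. By the Weil bound, it also differs from the Eisenstein system $(q+1)_q$, and $t_r$ is invertible on $\Q\otimes H$.

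\subsection{Definition of the $\cL$-invariant}\label{sec-L}

For a free abelian group $Y$ of finite rank, consider the maps
\[ \ord_p:K_p^\times\otimes Y\lra Y,\qquad\log_p:K_p^\times\otimes Y\lra E\otimes Y. \]
The intersection of their kernels is finite, and is killed by the number $w$ of roots of unity in $K_p$. A \emph{lattice} is a discrete cocompact subgroup $\Lambda\subset K_p^\times\otimes Y$, that is, a subgroup for which $\ord_p:\Lambda\to Y$ has finite kernel and cokernel. It determines a unique endomorphism $\cL_\Lambda$ of the $E$-vector space $E\otimes Y$ such that $\log_p=\cL_\Lambda\circ\ord_p$ on $\Lambda$.

An abelian variety $C$ over $K_p$ with split toric reduction has a uniformization $C^{\rm an}=(\Gm\otimes Y_C)/\Lambda_C$ by a torsion-free lattice, which is functorial in $C$ (see \cite{BL}). So $\cL_C:=\cL_{\Lambda_C}$ commutes with homomorphisms, and the Tate module sits in a functorial exact sequence
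\begin{equation}\label{tate}
0\lra\Q_p(1)\otimes Y_C\lra V_p(C)\lra\Q_p\otimes\Lambda_C\lra0.
\end{equation}
If $p$ divides the level of $f$ exactly once, then $A_f$ has split toric reduction over $K_p$ (see \cite{DR}). Hence so do $A$ and $J'$.

\begin{lemma}\label{L-lemma}
For every new $\lambda$ there is $\cL_\lambda\in E$ such that, both for $C=A$ and for $C=J'$, the operator $\cL_C$ acts as $\cL_\lambda$ on the $\lambda$-eigenspace of $E\otimes Y_C$.
\end{lemma}

\begin{proof}
Let $f$ be the newform giving rise to $\lambda$. Its Hecke field is generated by the good eigenvalues and has degree $\dim A_f$, so $\Q\otimes Y_{A_f}$ is a line over this field. The $\lambda$-eigenspace of $E\otimes Y_{A_f}$ is therefore a line, on which $\cL_{A_f}$ acts by a scalar $\cL_\lambda$. Now apply the isogenies of \S\ref{sec-JL}.
\end{proof}

\begin{definition}
The \emph{$\cL$-invariant} is the element $\cL:=(\cL_\lambda)_\lambda$ of $E\otimes\T^0$.
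\end{definition}

\section{Measure-valued cocycles and integration}\label{sec-meas}

\subsection{The measure-valued class}

For an abelian group $P$, let $\cM_0(P)$ be the group of finitely additive $P$-valued functions on the compact open subsets of $\PP^1(\Q_p)$ with total mass zero. It is a left $\GL_2(\Q_p)$-module. For $\nu\in\cM_0(P)$ and an edge $e=ge_p$ with $g\in G$, put $\nu(e):=\nu(g\Z_p)$. The usual identification of measures with harmonic cocycles gives an exact sequence
\begin{equation}\label{harmonic}
0\lra\cM_0(P)\lra\cF(\cE_p,P)\overset{s}\lra\cF(\cV_p,P)\lra0,
\end{equation}
where $s$ sums a function over the edges at each vertex. To see that $s$ is onto, solve the equations one vertex at a time, moving away from a root. Define
\[ \ev:H^1\bigl(\Gamma,\cM_0(P)\bigr)\lra\Hom(\Gamma_I,P),\qquad\ev(c)(\gamma):=c_\gamma(\Z_p). \]
By \S\ref{sec-hecke}, this map commutes with $W_\infty$ and with $T_q$ for $q\neq p$, and it anticommutes with $W_p$.

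\begin{lemma}\label{ev-lemma}
The kernel of $\ev$ is killed by $t_r$. For $P=H$, the image of $\ev$ contains $\pr$.
\end{lemma}

\begin{proof}
Let $\Gamma_+$ and $\Gamma_-$ be the stabilizers in $\Gamma$ of the two vertices of $e_p$. By Shapiro's lemma, \eqref{harmonic} gives an exact sequence
\[ \cF(\cV_p,P)^\Gamma\lra H^1\bigl(\Gamma,\cM_0(P)\bigr)\overset\ev\lra\Hom(\Gamma_I,P)\lra\Hom(\Gamma_+,P)\oplus\Hom(\Gamma_-,P). \]
The first term consists of the functions that depend only on the parity of a vertex, so $T_r$ acts on it as $r+1$. The last map is composition with the two transfers. These induce $\pi^*$ on the homology of the curves, so the last map kills $\pr$.
\end{proof}

\begin{definition}
Choose $\mu_0\in H^1\bigl(\Gamma,\cM_0(H)\bigr)$ with $\ev(\mu_0)=\pr$, and set $\bmu:=t_r\mu_0$.
\end{definition}

By the lemma, $\bmu$ does not depend on the choice. It is the class defined in \cite[\S4.2]{LRV}. Indeed, that class is $t_r$ applied to an explicit cocycle whose value at $\gamma\in\Gamma_I$ and $e_p$ is, by construction, the class of $\gamma$ in $H$.

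\subsection{The integration pairing}

For a divisor $d$ of degree zero on $\cH_p$, let $f_d$ be a rational function with divisor $d$. If $P$ is free of finite rank over $\Z$ and $\nu\in\cM_0(P)$, the multiplicative integral of $f_d$ is
\[ (d,\nu):=\lim_{\mathcal U}\prod_{U\in\mathcal U}f_d(t_U)\otimes\nu(U)\in\C_p^\times\otimes P. \]
Here $\mathcal U$ runs over the partitions of $\PP^1(\Q_p)$ into compact open sets, and $t_U\in U$. Since $\nu$ has total mass zero, the pairing is independent of the choice of $f_d$ and is $\GL_2(\Q_p)$-invariant. It will be enough to use divisors in
\[ \cD:=\Div^0\Omega,\qquad\text{where }\Omega:=K_p-\Q_p. \]
The cap product then gives a pairing
\[ \langle\,,\rangle:H_1(\Gamma,\cD)\times H^1\bigl(\Gamma,\cM_0(H)\bigr)\lra T(K_p). \]

\section{The lattice of $p$-adic periods}\label{sec-periods}

Let $\partial:H_2(\Gamma,\Z)\to H_1(\Gamma,\cD)$ be the connecting homomorphism of the sequence
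\begin{equation}\label{div}
0\lra\cD\overset{i}\lra\Div\Omega\lra\Z\lra0.
\end{equation}
Define $\Phi(x):=\langle\partial x,\bmu\rangle$ and $L:=\mathrm{Im}(\Phi)$. By naturality of $\partial$, one obtains the same map $\Phi$ on replacing $\Omega$ by $\cH_p$, as is done in \cite{LRV}.

\begin{proposition}\label{lattice}
The group $L$ is contained in $T(\Q_p)$ and is stable under $\T$ and $W_\infty$. Moreover, $\ord_p(L)$ has finite index in $H$.
\end{proposition}

\begin{proof}
The group $\Gal(K_p/\Q_p)$ acts on \eqref{div}, trivially on $\Z$. This action commutes with $\Gamma$ and with integration, so it fixes the values of $\Phi$.

Let $t$ be one of the operators $T_q$ ($q\ne p$), $W_\infty$, $W_p$, and let $t_H$ be its action on $H$. The classes $t\mu_0$ and $\pm(t_H)_*\mu_0$ have the same image under $\ev$, the sign being $-$ only for $W_p$. Hence $t\bmu=\pm(t_H)_*\bmu$ by Lemma \ref{ev-lemma}. It follows that $\Phi(tx)=\pm t_H\Phi(x)$, so $L$ is stable.

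The equivariant reduction map from $\cH_p$ to the tree sends $\Omega$ onto $\cV_p$. It therefore maps \eqref{div} to the augmented chain complex of the tree,
\begin{equation}\label{chain}
0\lra\Z[\cE_p]\lra\Z[\cV_p]\lra\Z\lra0.
\end{equation}
We claim that $\ord_p(d,\nu)=-\nu(\bar d)$, where $\bar d\in\Z[\cE_p]$ is the image of $d\in\cD$. The points of $\Omega$ above the even vertex of $e_p$ are the integers $u$ of $K_p$ with residue outside $\mathbb F_p$, and those above the odd vertex are the points $u/p$. For two such integers $u,u'$ and for $t\in\PP^1(\Q_p)$ we have
\[ \ord_p\frac{t-u'}{t-u}=0,\qquad\ord_p\frac{t-u'/p}{t-u}=-\mathbf 1_{\Z_p}(t). \]
This proves the claim for the divisors $(u')-(u)$ and $(u'/p)-(u)$, whose $G$-translates generate $\cD$.

Let $\theta:H_2(\Gamma,\Z)\to H_1(\Gamma,\Z[\cE_p])=H_1(\Gamma_I,\Z)$ be the connecting map of \eqref{chain}. The claim gives
\[ \ord_p\circ\,\Phi=-\ev(\bmu)\circ\theta=-t_r\circ\pr\circ\,\theta. \]
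The image of $\theta$ is the kernel of $H_1(\Gamma_I,\Z)\to H_1(\Gamma_+,\Z)\oplus H_1(\Gamma_-,\Z)$. So it spans the kernel of the push-forward $\pi_*$ on $H_1(X(\C),\R)$. This kernel is the orthogonal complement of $\mathrm{Im}(\pi^*)$ for the Hodge inner product, hence maps onto $\R\otimes H$. As $t_r$ is invertible on $\Q\otimes H$, the last assertion follows.
\end{proof}

\section{Two applications of the \v{C}erednik--Drinfeld theorem}

\subsection{Review of the theorem}

Let $B'$ be the definite quaternion algebra of discriminant $D/\ell$. For $v\in\{\ell,p\}$ consider the indefinite algebra of discriminant $vD/\ell$, which is $B$ when $v=\ell$. Let $\mathbf G^v$ be the group of its finite ideles away from $v$. For a compact open subgroup $K\subset\mathbf G^v$, let $\Sh_K$ be the associated Shimura curve over $\Q$, of level $K$ away from $v$ and of maximal level at $v$.

\begin{theorem}[\v{C}erednik--Drinfeld, {\cite[III.5]{BC}}]\label{CD}
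For a suitable identification of $\mathbf G^v$ with the corresponding idele group of $B'$, there are isomorphisms
\[ (\Sh_K\otimes\,\C_v)^{\rm an}\simeq B'^\times\backslash\bigl(\cH_v\times\Z\times\mathbf G^v/K\bigr), \]
where $b\in B'^\times$ acts on $\Z$ by adding $\ord_v\nr(b)$. They are compatible with change of $K$ and with right translation by $\mathbf G^v$. If $K$ comes from an Eichler order, the isomorphism is defined over the unramified quadratic extension of $\Q_v$.
\end{theorem}

The identification comes from an isomorphism of algebras, composed in some normalizations with $g\mapsto g/\nr(g)$. This twist affects neither the elements of norm one nor the good Hecke correspondences at Eichler level, so it plays no role below.

Let $R'\subset B'$ be an Eichler order of level $M$ which corresponds to $R(M)$ away from $\ell$, and identify $R'\otimes\Z_\ell$ with $\mathrm M_2(\Z_\ell)$. The group
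\[ \Delta:=R'[1/p\ell]^\times_1\subset\SL_2(\Q_\ell)\times G \]
is discrete and cocompact, and its projections to the two factors are injective with dense image. For a compact open subgroup $U\subset G$, write $\Delta_U$ for its inverse image in $\Delta$. Let $\Sigma\subset\Delta$ be the stabilizer of $e_\ell$. It is the norm one group of an Eichler $\Z[1/p]$-order of level $\ell M$, and all such orders are conjugate. Theorem \ref{CD} thus gives isomorphisms
\begin{equation}\label{two}
(X'\otimes K_p)^{\rm an}\simeq\Sigma\backslash\cH_p,\qquad(X\otimes\C_\ell)^{\rm an}\simeq\Delta_I\backslash\cH_\ell,
\end{equation}
which respect the correspondences $T_q$ for good $q$.

\subsection{The curve $X'$ at $p$}

Put $Y':=\Hom\bigl(\cM_0(\Z)^\Sigma,\Z\bigr)$. For a divisor $d$ of degree zero on $\cH_p$, let $j(d)\in\C_p^\times\otimes Y'$ be the homomorphism $\nu\mapsto(d,\nu)$.

\begin{theorem}[Manin--Drinfeld]\label{MD}
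The map $\sigma\mapsto j\bigl((\sigma z)-(z)\bigr)$ is a homomorphism on $\Sigma$, independent of $z\in\Omega$, whose image $\Lambda'$ is a lattice. The map $j$ induces an isogeny over $K_p$ from the Jacobian of $\Sigma\backslash\cH_p$ to $(\Gm\otimes Y')/\Lambda'$.
\end{theorem}

This is the description of the Jacobian of a Mumford curve given in \cite{MD}; see \cite[\S2]{Das} for its expression by integrals. It is stated there for torsion-free groups. The form above follows by applying it to a torsion-free normal subgroup of finite index in $\Sigma$ and taking coinvariants. The isogeny commutes with the good $T_q$, since $(T_qd,\nu)=(d,T_q\nu)$.

For every new $\lambda$ fix an integer $n$ large enough that
\[ \psi_\lambda:=p^n(\log_p-\cL_\lambda\ord_p) \]
maps $K_p^\times$ into $\cO$.

\begin{corollary}\label{definite}
Let $\lambda$ be new and let $\nu\in\cM_0(\cO)^\Sigma$ be a $\lambda$-eigenvector. Then
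\[ \int_{\PP^1(\Q_p)}\psi_\lambda\Bigl(\frac{t-\sigma z}{t-z}\Bigr)d\nu(t)=0\qquad\text{for all $\sigma\in\Sigma$ and $z\in\Omega$.} \]
\end{corollary}

\begin{proof}
Since $\Sigma\backslash\cE_p$ is finite, \eqref{harmonic} shows that $\cM_0(\cO)^\Sigma=\cO\otimes\cM_0(\Z)^\Sigma$. So $\nu$ is a linear form on $E\otimes Y'$, and the integral is the value of $\psi_\lambda\otimes\nu$ at an element of $\Lambda'$. By \eqref{two}, Theorem \ref{MD} and Lemma \ref{L-lemma}, we have $\nu\circ\cL_{\Lambda'}=\cL_\lambda\nu$. Hence $\psi_\lambda\otimes\nu$ vanishes on $\Lambda'$.
\end{proof}

Note that this subsection applies to any choice of the splitting of $B'$ at $p$.

\subsection{The curve $X$ at $\ell$}

Let $\iota:\C_\ell\to\C$ be an isomorphism of abstract fields. A proper rigid analytic curve over $\C_\ell$ is algebraic, as are the morphisms between such curves. So $\iota$ turns smooth proper curves into compact Riemann surfaces with the same sets of points, and morphisms into holomorphic maps.

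Let $\chi\in\Hom(\Delta_I,\cO)$, and let $\Delta_I$ act on $\cO/p^k$ by translation through $\chi$. The stabilizers in $\Delta_I$ of points of $\cH_\ell$ are finite, so $\chi$ kills them. The curves $\Delta_I\backslash(\cH_\ell\times\cO/p^k)$ thus form a compatible system of \'etale $\cO/p^k$-torsors over $X\otimes\C_\ell$. By means of $\iota$ they become torsors over $X(\C)$. Hence there is a unique $\chi^\iota\in\Hom(\Gamma_I,\cO)$ such that
\begin{equation}\label{chi}
\Delta_I\backslash(\cH_\ell\times\cO/p^k)\simeq\Gamma_I\backslash(\cH\times\cO/p^k)
\end{equation}
as torsors for all $k$, where $\Gamma_I$ acts through $\chi^\iota$. The map $\chi\mapsto\chi^\iota$ extends to an $E$-linear map
\[ \Hom(\Delta_I,E)\lra V:=\Hom(\Gamma_I,E)=H^1_{\text{\'et}}(X\otimes\C,E). \]
This is the usual injection of the cohomology of the reduction graph into the cohomology of a Mumford curve. It commutes with the good $T_q$, because \eqref{two} does. Call its image $V_\iota$.

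\begin{lemma}\label{span}
As $\iota$ varies, the subspaces $V_\iota$ span $V$.
\end{lemma}

\begin{proof}
The group $\mathrm{Aut}(\C)$ acts on $V$ through $\Gal(\bar\Q/\Q)$, and $\sigma V_\iota=V_{\sigma\iota}$. Since $V$ is a semisimple Galois module \cite{Fa}, the sum of the $V_\iota$ has a Galois-stable complement $V'$. Fix one $\iota$, and consider the corresponding inertia group at $\ell$. The curve $X$ is a Mumford curve over an unramified extension of $\Q_\ell$, and $\ell\ne p$. So inertia acts unipotently on $V$, and its invariants are the cohomology $V_\iota$ of the reduction graph \cite[Exp.~IX]{SGA}. Thus inertia acts unipotently on $V'$ without non-zero invariants, and $V'=0$.
\end{proof}

We shall also need to compare the two uniformizations at all levels at $p$.

\begin{lemma}\label{tower}
Fix $\iota$. After conjugating the embedding $\Delta\to G$ by a diagonal matrix in $\GL_2(\Z_p)$, there are isomorphisms of Riemann surfaces
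\[ \Delta\backslash(\cH_\ell\times G/U)\simeq\Gamma\backslash(\cH\times G/U) \]
for all compact open subgroups $U\subset G$, compatible with change of $U$ and with right translation by $G$. The conjugation does not change $\Delta_I$, and for $U=I$ the isomorphism is the one given by \eqref{two}.
\end{lemma}

\begin{proof}
Write $U=\mathbf U\cap G$ with $\mathbf U\subset\GL_2(\Q_p)$ compact open, for instance $\mathbf U=(1+p^2\Z_p)U$. Let $\Sh_{\mathbf U}$ be the Shimura curve of $B$ of level $\mathbf U$ at $p$ and $(R(M)\otimes\Z_q)^\times$ at each $q\ne p$. The reduced norm identifies its set of geometric components with $\Z_p^\times/\det\mathbf U$.

In the complex uniformization the component of the identity is $(\Gamma\cap U)\backslash\cH$, and in that of Theorem \ref{CD} it is $\Delta_U\backslash\cH_\ell$. Indeed, in both cases an element of the stabilizer has a reduced norm which is positive and a unit at every prime, hence equal to $1$. Since $G=\Gamma U=\Delta U$, these components are the two sides of the asserted isomorphism.

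As $\mathbf U$ varies, the two systems of components define two elements of $\varprojlim\Z_p^\times/\det\mathbf U=\Z_p^\times$. So there is a matrix $h=\mathrm{diag}(a,1)$ with $a\in\Z_p^\times$ such that, for all $\mathbf U$, the complex identity component is the image of $\cH_\ell\times\{0\}\times\{h\}$. Let $\Delta$ act on $G$ through $\delta\mapsto h^{-1}\delta h$. Then $[z,g]\mapsto[z,0,hg]$ gives the required isomorphisms. The last assertion holds because $h$ lies in the Iwahori subgroup of $\GL_2(\Z_p)$.
\end{proof}

Whenever $\iota$ has been fixed, we embed $\Delta$ in $G$ as in this lemma.

\section{The $p$-adic uniformization}

\subsection{The main theorem}\label{sec-main}

As in \cite{Das} and \cite{LRV}, the uniformization reduces to an equality of $\cL$-invariants.

\begin{theorem}\label{equality}
For every $x\in L$ one has $\log_p(x)=\cL\cdot\ord_p(x)$ in $E\otimes H$.
\end{theorem}

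\begin{proof}[Proof that Theorem \ref{equality} implies Theorem \ref{main}]
The kernel of $\ord_p$ on $L$ is killed by $\log_p$, so it is finite. With Proposition \ref{lattice}, this proves the assertions about $L$.

Write $A^{\rm an}=(\Gm\otimes Y)/\Lambda$, and let $H^\pm$ be the eigenspaces of $W_\infty$ on $\Q\otimes H$. The involution $W_\infty$ is induced by the antiholomorphic map $z\mapsto\omega\bar z$, where $\omega\in R(pM)$ has norm $-1$. So the complex structure of $\R\otimes H=\mathrm{Lie}\,A(\C)$ gives a $\T$-linear isomorphism $\R\otimes H^+\simeq\R\otimes H^-$. Next, for $C=A$ the sequence \eqref{tate} splits over the semisimple algebra $\Q_p\otimes\End_\Q(A)$, and $\ord_p$ identifies $\Q\otimes\Lambda$ with $\Q\otimes Y$. Hence $\Q_p\otimes H\simeq(\Q_p\otimes Y)^2$ over $\T$. By the Noether--Deuring and Krull--Schmidt theorems, $H^+$ and $H^-$ are both isomorphic to $\Q\otimes Y$ as $\T$-modules.

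We may therefore choose a $\T$-linear injection $\alpha:H\to Y^2$ with finite cokernel which carries $W_\infty$ to $(1,-1)$. After multiplying it by a positive integer, we may assume that $\alpha(H)\subset\ord_p(\Lambda^2)$. It induces an isogeny of tori $\alpha:T\to\Gm\otimes Y^2$.

Given $x\in L$, choose $y\in\Lambda^2$ with $\ord_p(y)=\ord_p(\alpha x)$. Since $\alpha$ commutes with $\cL$, Theorem \ref{equality} and Lemma \ref{L-lemma} give $\log_p(y)=\log_p(\alpha x)$. Hence $(\alpha x)^w=y^w$, with $w$ as in \S\ref{sec-L}. So $w\alpha$ maps $L$ into $\Lambda^2$, and the image has finite index by Proposition \ref{lattice}. Thus $w\alpha$ induces the required isogeny.
\end{proof}

It remains to prove Theorem \ref{equality}.

\subsection{Passing from $\Delta$ to $\Gamma$}

Fix $\iota:\C_\ell\simeq\C$. The next result extends the map $\chi\mapsto\chi^\iota$ from homomorphisms to cocycles.

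\begin{theorem}\label{transfer}
Let $N$ be a profinite abelian group with a continuous action of $G$, and let $\epsilon:N\to\cO$ be a continuous, surjective, $I$-invariant homomorphism. For every $c\in Z^1(\Delta,N)$ there exists $c^\iota\in Z^1(\Gamma,N)$ such that
\[ \epsilon\circ c^\iota|_{\Gamma_I}=\bigl(\epsilon\circ c|_{\Delta_I}\bigr)^\iota. \]
\end{theorem}

\begin{proof}
Consider the locally profinite group $\tilde G:=N\rtimes G$. An $N$-valued $1$-cocycle on a subgroup of $G$ is the same thing as a homomorphic lift of that subgroup to $\tilde G$. Embed $\Delta$ in $\tilde G$ by $\delta\mapsto(c_\delta,\delta)$, and form the sets
\[ \tilde Z:=\Delta\backslash(\cH_\ell\times\tilde G),\qquad Z:=\Delta\backslash(\cH_\ell\times G). \]
The group $\tilde G$ acts on $\tilde Z$ on the right. Since $\Delta\to G$ is injective, $N$ acts freely, with quotient $Z$.

We first put a complex topology on these sets. Let $\tilde U\subset\tilde G$ be a compact open subgroup, with image $U$ in $G$. As $N$ is compact, $\tilde G/\tilde U\to G/U$ has finite fibres. Hence
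\[ \tilde Z/\tilde U=\Delta\backslash(\cH_\ell\times\tilde G/\tilde U) \]
is a finite union of quotients of $\cH_\ell$ by discrete cocompact groups. It is therefore a smooth proper curve \cite{GvdP}, which we regard as a compact Riemann surface by means of $\iota$. The projections and right translations between these surfaces are holomorphic.

Suppose that $U$ is torsion-free, as it is for all small $\tilde U$. Then $\Delta$ acts freely and discontinuously on $\cH_\ell\times G/U$. So $\tilde Z/\tilde U\to Z/U$ is finite \'etale, hence a covering map of Riemann surfaces. Moreover, the profinite groups $\tilde U$ and $U$ act freely on $\tilde Z$ and $Z$, so that
\[ \tilde Z=\varprojlim\tilde Z/\tilde U,\qquad Z=\varprojlim Z/U. \]
Give both sets the inverse limit of the complex topologies. Then $\tilde G$ acts by homeomorphisms.

By Lemma \ref{tower}, the maps $z\mapsto[z,1]\in\Gamma\backslash(\cH\times G/U)$ define a continuous map $u:\cH\to Z$ such that
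\[ u(\gamma z)\cdot\gamma=u(z)\qquad\text{for all }\gamma\in\Gamma. \]
Fix $z_0\in\cH$. Since $\cH$ is simply connected, each point of $\tilde Z$ above $u(z_0)$ is the value at $z_0$ of exactly one continuous lift $\cH\to\tilde Z$ of $u$. Indeed, this holds for each of the coverings $\tilde Z/\tilde U\to Z/U$, and the lifts are compatible by uniqueness. So $N$ acts simply transitively on the set of continuous lifts. Choose one of them, $\tilde u$.

For $\gamma\in\Gamma$, the map $z\mapsto\tilde u(\gamma z)\cdot(0,\gamma)$ is another lift of $u$. Hence there is a unique element $\rho(\gamma)=(c^\iota_\gamma,\gamma)$ of $\tilde G$ such that
\begin{equation}\label{rho}
\tilde u(\gamma z)\cdot\rho(\gamma)=\tilde u(z)\qquad\text{for all }z\in\cH.
\end{equation}
We have $\tilde u(\gamma\gamma'z)\rho(\gamma)\rho(\gamma')=\tilde u(\gamma'z)\rho(\gamma')=\tilde u(z)$. By uniqueness, $\rho$ is a homomorphism, which means that $c^\iota$ is a cocycle.

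Finally, put $\chi:=\epsilon\circ c|_{\Delta_I}$, and let $\tilde U_k$ be the kernel of the surjective homomorphism
\[ N\rtimes I\lra\cO/p^k,\qquad(n,g)\longmapsto\epsilon(n). \]
Since $G=\Delta I$, the $\cO/p^k$-torsor $\tilde Z/\tilde U_k\to Z/I$ is $\Delta_I\backslash(\cH_\ell\times\cO/p^k)$, with $\Delta_I$ acting through $\chi$. By \eqref{rho}, the map $(z,a)\mapsto\tilde u(z)\cdot a$ induces a morphism
\[ \Gamma_I\backslash(\cH\times\cO/p^k)\lra\tilde Z/\tilde U_k \]
of torsors over $X(\C)$, where $\Gamma_I$ acts through $\epsilon\circ c^\iota$. A morphism of torsors is an isomorphism. Comparing with \eqref{chi}, we get $\epsilon\circ c^\iota|_{\Gamma_I}=\chi^\iota$.
\end{proof}

\subsection{Measures with a primitive}

Keep $\iota$ fixed, and fix a new eigensystem $\lambda$. A \emph{primitive} of $\nu\in\cM_0(\cO)$ is a function $F:\Omega\to\cO$ such that
\begin{equation}\label{primitive}
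F(z)-F(z')=\int_{\PP^1(\Q_p)}\psi_\lambda\Bigl(\frac{t-z}{t-z'}\Bigr)d\nu(t)\qquad\text{for all }z,z'\in\Omega.
\end{equation}
Let $\cN$ be the group of pairs $(\nu,F)$ consisting of a measure and a primitive. The group $\GL_2(\Q_p)$ acts on it by $g(\nu,F):=(g\nu,F\circ g^{-1})$.

Fix $\tau\in\Omega$. The map $(\nu,F)\mapsto(\nu,F(\tau))$ identifies $\cN$ with $\cM_0(\cO)\times\cO$. This group is profinite when $\cM_0(\cO)$ is given the topology of pointwise convergence on compact open sets. The action of $G$ is continuous, because the function
\[ (g,t)\longmapsto\psi_\lambda\Bigl(\frac{t-g^{-1}\tau}{t-\tau}\Bigr) \]
on $G\times\PP^1(\Q_p)$ is locally constant modulo each $p^k$. So Theorem \ref{transfer} applies to $\cN$ and to the map $\epsilon(\nu,F):=\nu(\Z_p)$.

\begin{proposition}\label{lifting}
Let $\chi\in\Hom(\Delta_I,E)$ be a $\lambda$-eigenvector. After multiplying $\chi$ by a power of $p$, there exists $c\in Z^1(\Delta,\cN)$ such that $\epsilon\circ c|_{\Delta_I}=\chi$.
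\end{proposition}

\begin{proof}
The space
\[ S:=\cF(\cE_\ell\times\cE_p,E)^\Delta \]
is the space of weight two forms on $B'$ of level $p\ell M$, that is, of functions on the finite class set of an Eichler order of this level. The good $T_q$ act on it semisimply, being given by commuting self-adjoint Brandt matrices. Since $\Delta$ is transitive on $\cE_p$ and on $\cE_\ell$, evaluation at $e_p$ and at $e_\ell$ gives Hecke-equivariant isomorphisms
\[ \cF(\cE_\ell,E)^{\Delta_I}\simeq S\simeq\cF(\cE_p,E)^\Sigma. \]
For any module $P$, the cochain complex of the tree at $\ell$ is an exact sequence
\begin{equation}\label{cochain}
0\lra P\lra\cF(\cV_\ell,P)\lra\cF(\cE_\ell,P)\lra0.
\end{equation}

Take first $P=E$. The group $\Delta_I$ acts on $\cV_\ell$ with finite stabilizers, so $H^1\bigl(\Delta_I,\cF(\cV_\ell,E)\bigr)=0$ by Shapiro's lemma. The connecting map $S\to\Hom(\Delta_I,E)$ is therefore onto, and $\chi$ is the image of a $\lambda$-eigenvector $\phi\in S$. After scaling, we may assume that $\phi$ has values in $\cO$.

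Put $\nu:=\phi(e_\ell,\cdot)\in\cF(\cE_p,\cO)^\Sigma$. Its image under the map $s$ of \eqref{harmonic} lies in the $\lambda$-eigenspace of $\cF(\cV_p,E)^\Sigma$. The latter space consists of two copies of the space of forms on $B'$ of level $\ell M$. By the Jacquet--Langlands correspondence, its eigensystems are Eisenstein or come from newforms of level dividing $DM$. As $\lambda$ is new, we conclude that $s(\nu)=0$. Thus $\nu\in\cM_0(\cO)^\Sigma$.

Let $F$ be a primitive of $\nu$. Corollary \ref{definite} says precisely that $F$ is $\Sigma$-invariant. So $(\nu,F)\in\cN^\Sigma$, and we can define $\tilde\phi\in\cF(\cE_\ell,\cN)^\Delta$ by $\tilde\phi(\delta e_\ell):=\delta(\nu,F)$ for $\delta\in\Delta$. It satisfies
\[ \epsilon\bigl(\tilde\phi(\delta e_\ell)\bigr)=\nu(\delta^{-1}e_p)=\phi(\delta e_\ell,e_p). \]
Now take $P=\cN$ in \eqref{cochain}, and let $c$ represent the image of $\tilde\phi$ in $H^1(\Delta,\cN)$. By naturality of connecting maps, $\epsilon\circ c|_{\Delta_I}=\chi$.
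\end{proof}

\subsection{Proof of Theorem \ref{equality}}

A new eigensystem does not occur in the homology of $X_0^D(M)$, so its eigenvectors in $V=\Hom(\Gamma_I,E)$ factor through $\pr$. Thus $\Hom(H,E)$ is the sum of the $\lambda$-eigenspaces of $V$ for new $\lambda$. We must show that
\begin{equation}\label{goal}
(\psi_\lambda\otimes\xi)(L)=0
\end{equation}
for every new $\lambda$ and every $\lambda$-eigenvector $\xi:H\to E$.

The subspaces $V_\iota$ are stable under the good $T_q$, which act semisimply on $V$. By Lemma \ref{span}, we may therefore assume that $\xi\circ\pr=\chi^\iota$ for some $\iota$ and some $\lambda$-eigenvector $\chi\in\Hom(\Delta_I,E)$. Scale $\chi$ and $\xi$ as in Proposition \ref{lifting}, so that both have values in $\cO$. That proposition and Theorem \ref{transfer} give a class $c^\iota\in H^1(\Gamma,\cN)$ whose image $\bar c\in H^1\bigl(\Gamma,\cM_0(\cO)\bigr)$ satisfies
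\[ \ev(\bar c)=\chi^\iota=\xi\circ\pr=\ev(\xi_*\mu_0). \]
By Lemma \ref{ev-lemma}, $t_r\bar c=\xi_*\bmu$. In other words, $t_rc^\iota\in H^1(\Gamma,\cN)$ is a lift of $\xi_*\bmu$.

Consider the $\Gamma$-invariant pairing
\[ [\,,]:\Div\Omega\times\cN\lra\cO,\qquad\bigl[(z),(\nu,F)\bigr]:=F(z), \]
and the cap product that it induces. By \eqref{primitive}, its value on $d\in\cD$ and $(\nu,F)$ is $\int\psi_\lambda(f_d)\,d\nu$. Hence, for $x\in H_2(\Gamma,\Z)$,
\[ (\psi_\lambda\otimes\xi)\bigl(\Phi(x)\bigr)=(\psi_\lambda\otimes\xi)\langle\partial x,\bmu\rangle=\bigl[i_*\partial x,\,t_rc^\iota\bigr]. \]
But $i_*\circ\partial=0$ in the long exact homology sequence of \eqref{div}. This proves \eqref{goal}, and with it Theorems \ref{equality} and \ref{main}. \qed

\subsection{M. Greenberg's conjecture}\label{sec-greenberg}

Let $C$ be an elliptic curve over $\Q$ of conductor $pDM$, with eigensystem $\lambda$ and Tate period $q_C$ at $p$. Let $\xi:H\to\Z$ be a non-zero $\lambda$-eigenvector, and let $L_\xi\subset\Q_p^\times$ be the image of $L$ under $\mathrm{id}\otimes\xi$. When $\xi$ is also an eigenvector for $W_\infty$, the group $L_\xi$ is Greenberg's period lattice up to commensurability, and the following statement is \cite[Conjecture 2]{Gr} for $C$.

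\begin{corollary}
The groups $L_\xi$ and $q_C^\Z$ are commensurable.
\end{corollary}

\begin{proof}
Since $C$ is isogenous to the factor $A_f$ attached to $\lambda$, we have $\cL_\lambda=\log_p(q_C)/\ord_p(q_C)$. So both groups lie in $\ker(\psi_\lambda)$, by \eqref{goal}. The map $\ord_p:\ker(\psi_\lambda)\to\Z$ has finite kernel. It is non-zero on $q_C^\Z$, and also on $L_\xi$ by Proposition \ref{lattice}. Hence both groups have finite index in $\ker(\psi_\lambda)$.
\end{proof}

\end{document}
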